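\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,total={6.2in,9in}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\rin}{\rho_{\rm in}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The exact distance to the mean-field trajectories]{The exact distance between real and mean-field trajectories for the Keller--Segel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the planar Keller--Segel system of $N$ particles with the mean-field trajectories driven by the same noise. The maximal distance between them, over all particles and a finite time interval, is $(c+o(1))N^{-1/2}\log\log N$, where $c>0$ is the value of an explicit control problem. For each $\alpha\in(0,1/2)$ the distance exceeds $N^{-\alpha}$ with probability $\exp(-\Theta(N^{1-2\alpha}))$. The results hold for every bounded initial density and every polynomial cutoff up to the blow-up time, and in the sub-critical regime also without cutoff.
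\end{abstract}

\maketitle

\section{Introduction}

Cells that move at random and drift towards a chemical which they secrete are described by the Keller--Segel equation \cite{KS}. In the plane, and for total mass one, it reads
\begin{equation}\label{ks}
\partial_t\rho=\Delta\rho+\chi\nabla\cdot((k*\rho)\rho),\qquad \rho(0)=\rin,\qquad k(x)=\frac{x}{2\pi|x|^2},\quad k(0)=0.
\end{equation}
Solutions are global if the chemosensitivity $\chi$ is below $8\pi$, and blow up if it is above \cite{BDP,Wei}.

The microscopic model consists of $N$ particles with independent Brownian motions $B^i$ and independent initial positions of density $\rin$. We compare its trajectories $X^i$ with the mean-field trajectories $Y^i$:
\begin{equation}\label{xy}
dX^i_t=\frac1N\sum_{j}K(X^i_t-X^j_t)\,dt+\sqrt2\,dB^i_t,\qquad
dY^i_t=(K*\rho_t)(Y^i_t)\,dt+\sqrt2\,dB^i_t,\qquad Y^i_0=X^i_0.
\end{equation}
Here $K$ is $-\chi k$ or a regularisation of it, and $\rho_t$ is the law of $Y^i_t$. Our subject is the maximal distance
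\[
\cD_N=\sup_{0\le t\le T}\max_{1\le i\le N}|X^i_t-Y^i_t|.
\]

Ca\~nizares Garc\'ia and Pickl \cite{CP}, building on \cite{BP,LP}, proved that $\PP(\cD_N\ge N^{-\alpha})\le C_\gamma N^{-\gamma}$ for all $\gamma$, if $\chi<8\pi$ and the force is cut off at distance $N^{-\alpha}$ with $\alpha<1/2$. Bounds of this type, with a polynomial cutoff, have since been obtained for related models \cite{CGH,BC}; see also \cite{HL,ORT} for other regularised approximations. Without cutoff, Fournier and Jourdain \cite{FJ} constructed the particle system and identified the limit points of its empirical measure for $\chi<2\pi$. Tardy extended the identification up to the critical value \cite{T1} and proved uniqueness in law \cite{T2}. On the torus, rates for the marginals are due to Bresch, Jabin and Wang \cite{BJW} and to Chodron de Courcel, Rosenzweig and Serfaty \cite{CRS}. Convergence of individual trajectories is known for less singular kernels \cite{HRZ,CRT}, with rate $N^{-1/2}$ for bounded ones \cite{HRZ}, and for Coulomb particles in three dimensions \cite{LL}. To our knowledge the size of $\cD_N$ has not been determined. We find its exact first-order asymptotics and the exponential order of its tail.

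\subsection*{Conditions on the chemosensitivity and the initial density}
We assume only that $\chi>0$, that $\rin$ is a bounded probability density, and that $0<T<T^*$. Here $T^*$ is the lifespan of the mild solution of \eqref{ks} in $L^1\cap L^\infty$, which is infinite for $\chi<8\pi$. The assumptions of \cite{CP} on moments, entropy and $H^2$ regularity are not needed.

\subsection*{Regularisation of the interaction force}
Fix a smooth, radial, compactly supported probability density $\theta$, and let $\theta_\eps=\eps^{-2}\theta(\cdot/\eps)$. We take $K=-\chi\,\theta_\eps*k$ for $\eps>0$ and $K=-\chi k$ for $\eps=0$. The force of \cite{CP} has this form with $\eps=N^{-\alpha}$. The macroscopic equation becomes
\begin{equation}\label{kse}
\partial_t\rho=\Delta\rho-\nabla\cdot(b\rho),\qquad b_t=K*\rho_t,\qquad\rho(0)=\rin .
\end{equation}
We write $\rho^0,b^0,Y^0$ for the objects with $\eps=0$.

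Section \ref{s:main} states the results, and Section \ref{s:sol} collects properties of solutions. Section \ref{s:pre} contains preliminary estimates. The two theorems are proved in Sections \ref{s:t1} and \ref{s:t2}, and the estimates for \eqref{kse} in Section \ref{s:pde}.

\subsection*{Notation}
Constants $c,C$ may depend on $\chi,\rin,T,\theta$, but not on $N$, $\eps$ or the parameter $\delta$ below. The number $N$ is always large, and $\Lambda=\log\log N$. For $z\in\R^{2N}$ we put $|z|_p=(\frac1N\sum_i|z^i|^p)^{1/p}$ and $|z|_\infty=\max_i|z^i|$. Vector-valued test functions are treated componentwise. The symbols $o_P$ and $O_P$ refer to convergence and boundedness in probability.

\section{Main result}\label{s:main}

\begin{theorem}\label{t1}
There are $C,\eps_0>0$ and $N_0$ such that, for all $N\ge N_0$ and $0\le\eps\le\eps_0$,
\[
e^{-CN\delta^2}\le\PP(\cD_N\ge\delta)\le e^{-N\delta^2/C}
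\qquad\text{whenever}\qquad
C\,\frac{\log\log N}{\sqrt N}\le\delta\le(\log N)^{-C}.
\]
\end{theorem}

The lower limit on $\delta$ is the true size of $\cD_N$. To state this precisely, put
\[
A_t(x)=\nabla b^0_t(x),\qquad\sigma_t(x)=\chi\sqrt{\rho^0_t(x)/4\pi}.
\]
Let $\cU$ be the closure in $C([0,T];\R^2)$ of the set of solutions of
\begin{equation}\label{control}
\dot U_t=A_t(x_t)U_t+\sigma_t(x_t)e_t,\qquad U_0=0,
\end{equation}
where the controls $x,e:[0,T]\to\R^2$ are measurable and $|e_t|\le1$. By Proposition \ref{p:pde} below, $\cU$ is compact.

\begin{theorem}\label{t2}
Let $0\le\eps=\eps_N\le(\log N)^{-1/2}$. The set of the $N$ paths
\[
U^i=\frac{\sqrt N}{\log\log N}\,(X^i-Y^i),\qquad i=1,\dots,N,
\]
converges in probability to $\cU$ in the Hausdorff distance. In particular,
\[
\frac{\sqrt N}{\log\log N}\,\cD_N\longrightarrow c_T:=\max_{U\in\cU}\ \max_{t\le T}|U_t|\in(0,\infty)\qquad\text{in probability}.
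\]
\end{theorem}

For $\eps=0$ the theorems apply to any weak solution of \eqref{xy} on $[0,T]$. Such solutions exist if $\chi<8\pi$ (Section \ref{s:sol}). For $\chi\ge8\pi$ the content of the theorems is their uniformity in $\eps>0$; we do not treat the uncut system with a finite lifetime. We also do not determine the tail for $\delta>(\log N)^{-C}$.

The iterated logarithm has the following origin. The fluctuation of the force is $N^{-1/2}$ times a logarithmically correlated field. Among $N$ Brownian paths, some follow a prescribed curve down to the scale $(\log N)^{-1/2}$. At that resolution the field has peaks of height $\sigma_t(x)\log\log N$, and a suitable curve stays on these peaks nearly all the time. Finer scales average out in time, for all particles simultaneously.

The stopping argument and the splitting of the force at a wider cutoff come from \cite{BP,LP,CP}. Diffusion was already used in \cite{CP} to remove the factor $\log N$ from the Lipschitz constant. We also use symmetrisation and It\^o's formula for a function of the distance, as in \cite{FJ}, the It\^o--Tanaka trick, and mollified empirical measures, as in \cite{ORT,NS}. Comparison with a tree is the classical way to find the maximum of a logarithmically correlated field \cite{BDG}. Paths are built scale by scale in a related setting in \cite{GGN}.

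\begin{corollary}
Let $\eps\le\eps_0$.
\begin{enumerate}[(i)]
\item For each $\alpha\in(0,1/2)$ and large $N$, $e^{-CN^{1-2\alpha}}\le\PP(\cD_N\ge N^{-\alpha})\le e^{-N^{1-2\alpha}/C}$.
\item $\PP(\cD_N\ge\delta_N)$ decays faster than every power of $N$ if and only if $\delta_N\sqrt{N/\log N}\to\infty$.
\item If $\eps\le N^{-1/4}$, both theorems also hold with $Y$ replaced by $Y^0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (ii) follow from Theorem \ref{t1}. For (iii), Proposition \ref{p:pde} and Gr\"onwall's lemma give $|Y_t-Y^0_t|_\infty\le C\eps^2$.
\end{proof}

\section{Properties of solutions}\label{s:sol}

\subsection{Macroscopic equations}

\begin{proposition}\label{p:pde}
There is $\eps_0>0$ such that for $\eps\le\eps_0$ equation \eqref{kse} has a unique mild solution on $[0,T]$, and
\begin{gather*}
\|\rho_t\|_\infty+\|b_t\|_\infty+t^{1/2}\|\nabla\rho_t\|_\infty+t^{1/8}\|\nabla b_t\|_\infty\le C,\\
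\|\rho_t-\rho^0_t\|_{L^1\cap L^\infty}+t^{1/2}\|b_t-b^0_t\|_\infty\le C\eps^2.
\end{gather*}
For each $t>0$, $A_t$ is uniformly continuous and $\|\nabla b_t-A_t\|_\infty\to0$ as $\eps\to0$.
\end{proposition}

\subsection{Microscopic equations}
The $Y^i$ are strong solutions. They are independent copies of a process with marginals $\rho_t$, which we denote by $Y$ when no index is needed. Since the drift is bounded, the transition density from time $s$ to time $t$ is positive and at most $C/(t-s)$ \cite{Ar}.

For $\eps=0$, a weak solution is a continuous adapted process $X$ which satisfies \eqref{xy}, with Brownian motions of the underlying filtration, and
\begin{equation}\label{int}
\int_0^T|k(X^i_t-X^j_t)|\,dt<\infty\quad\text{a.s., for all }i,j.
\end{equation}
By \cite[Theorem 7]{FJ}, a global weak solution exists if $\chi<8\pi$, $N$ is large and $\rin$ has a first moment. The moment is immaterial: start from a multiple of $e^{-|x|}\rin$ and change the measure by a function of $X_0$. We never use uniqueness. For $\eps>0$ the system is well posed, and \eqref{int} follows from Girsanov's theorem.

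Let $\mu_t$ and $\bar\mu_t$ be the empirical measures of $X_t$ and $Y_t$. We set
\[
D^i=X^i-Y^i,\qquad\nu=\mu-\rho,\qquad\bar\nu=\bar\mu-\rho,\qquad\omega=\mu-\bar\mu .
\]
Let $G_v$ be the kernel of $e^{v\Delta}$. For smooth $\phi$ with bounded derivatives, It\^o's formula gives
\begin{equation}\label{duh}
\la\nu_t,\phi\ra=\la\nu_0,G_t*\phi\ra+\int_0^t\cR_s(G_{t-s}*\phi)\,ds+\frac{\sqrt2}N\sum_j\int_0^t\nabla G_{t-s}*\phi(X^j_s)\cdot dB^j_s,
\end{equation}
where $\cR_s(\phi)=\la\mu_s,\nabla\phi\cdot K*\mu_s\ra-\la\rho_s,\nabla\phi\cdot b_s\ra$. The same formula holds for $\bar\nu$, with $Y^j$ in place of $X^j$ and $\bar\cR_s(\phi)=\la\bar\nu_s,\nabla\phi\cdot b_s\ra$ in place of $\cR_s$.

\section{Preliminary results}\label{s:pre}

Let $N^{-1/2}\le\delta\le(\log N)^{-C_0}$, and put
\[
r=\sqrt N\delta,\qquad\ell=\delta^{5/6},\qquad h=\delta^{2/3},\qquad h_*=1/\log N.
\]
We write $x\prec y$ if $x\le C(\log N)^py$ with an absolute exponent $p$. The constant $C_0$ is so large that $\delta^{1/50}$ beats all powers of $\log N$ that occur. In particular, $x\prec\delta^{1+1/50}$ implies $x\le\delta$.

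An event is \emph{negligible} if its probability is at most $N^Ce^{-r^2\log^2N}$. A union of polynomially many negligible events is negligible. The event that a continuous local martingale has quadratic variation at most a given number $V$, and exceeds $2r\sqrt V\log N$ in modulus, is negligible.

\subsection{Bounds for the interaction force}
Put $K_v=G_v*K$, $k_v=G_v*k$ and $w_v(z)=(|z|+\sqrt v)^{-1}$, with $K_0=K$. From $k=-\int_0^\infty\nabla G_u\,du$ we get
\begin{equation}\label{band}
K_v-K_{v'}=\chi\int_v^{v'}\theta_\eps*\nabla G_u\,du .
\end{equation}
Also $|\widehat K(\xi)|\le\chi/|\xi|$. By Newton's theorem, $K_v(z)$ is $-\chi k(z)$ times a number in $[0,1]$.

\begin{lemma}\label{l:ker}
For $v\ge0$ and $0\le n\le4$, we have $|\nabla^nK_v|+|\nabla^nk_v|\le Cw_v^{n+1}$ and $|K-K_v|\le Cv\,w_0w_v^2$.
\end{lemma}

\begin{proof}
After rescaling by $\eps+\sqrt v$, the densities $\theta_\eps*G_v$ form a bounded set in Schwartz space. This gives the first bound. For the second, $|K-K_v|$ is at most $Cw_0$, and also at most $\int_0^v|\Delta K_u|\,du\le Cvw_0^3$.
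\end{proof}

\subsection{Law of large numbers}
We use Talagrand's inequality in the form of \cite{KR}. Let $Z=\sup_fN^{-1/2}\sum_jf(Y^j)$, over a countable class of centred functions with $|f|\le\beta$ and $\E f^2\le V$. Then, with probability at least $1-2e^{-x}$,
\begin{equation}\label{tal}
|Z-\E Z|\le C\sqrt{(V+\beta N^{-1/2}\E Z)\,x}+C\beta N^{-1/2}x .
\end{equation}
The next lemma controls suprema over the whole plane without any moment of $\rin$.

\begin{lemma}\label{l:sup}
Let $1/N\le v\le1/2$. Let $\xi(y)$ be a real random field depending on one path $Y$, with $|\xi(y)|\le Cw_v(y-Y_s)+Cw_v(y-Y_t)$ for some $s,t$. Let $\xi_j$ be its value on $Y^j$, and put $S=N^{-1/2}\sum_j(\xi_j-\E\xi)$ and $V=\E\xi^2$. There is a function $n\ge0$ with $\int n\le C\log^2(1/v)$ such that, for $E\subset\R^2$ and $0<\lambda\le c\sqrt{Nv}$,
\[
\E e^{\lambda\sup_E|G_v*S|}\le C+C\lambda^4\int\sup_{x\in E}G_v(x-y)\,n(y)\exp\Big(\frac{\lambda^2V(y)}2\Big(1+\frac{C\lambda}{\sqrt{Nv}}\Big)\Big)dy .
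\]
\end{lemma}

\begin{proof}
Take $n=V^2+\E\xi^4/N$. Its integral is bounded as stated, because $\|w_v^2*\rho_t\|_2\le C\log(1/v)$ and $\|w_v\|_4^4\le C/v$. Fix $y$, let $g$ be the argument of the last exponential, and put $g_\pm=N\E(e^{\pm\lambda(\xi-\E\xi)/\sqrt N}-1)$. Taylor's formula gives
\[
0\le g_\pm\le g\le\lambda^2V,\qquad\tfrac12(g_++g_-)\le\tfrac12\lambda^2\E S^2+C\lambda^4\E\xi^4/N.
\]
Moreover $\E e^{\pm\lambda S}\le e^{g_\pm}\le1+g_\pm+g^2e^g$. Hence the convex function $\Phi(z)=\cosh z-1-z^2/2\ge0$ satisfies $\E\Phi(\lambda S(y))\le C\lambda^4n(y)e^g$. Conclude by $\Phi(\lambda G_v*S)\le G_v*\Phi(\lambda S)$ and $e^{|z|}\le C+C\Phi(z)$.
\end{proof}

The fluctuation of the force on the independent particles is
\[
\Xi^v_t=\sqrt N\,K_v*\bar\nu_t,\qquad\Xi_t=\Xi^{h_*}_t .
\]

\begin{lemma}\label{l:field}
Let $h_*\le v\le v'\le1/2$ and $|t-s|\le v$.
\begin{enumerate}[(i)]
\item $\E\|\Xi^v_t\|_\infty\le C\log(1/v)$ and $\E\|\Xi^v_t-\Xi^{v'}_t\|_\infty\le C\sqrt{\Lambda\log(2v'/v)}$.
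\item $\E\big(\sqrt v\,\|\nabla\Xi^v_t\|_\infty+\|\Xi^v_t-\Xi^v_s\|_\infty\big)\le C\sqrt\Lambda$.
\item If $\eps_N\to0$, then $\eta_t=\sup_x(|\Xi_t(x)|/\Lambda-\sigma_t(x))_+$ satisfies $\E\int_0^T\eta_t\,dt\to0$.
\item The event that $\|k_{\ell^2}*\bar\nu_t\|_\infty\ge\ell$ or $|Y_t-Y_0|_\infty\ge N$ for some $t\le T$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i), (ii). Each component of the four fields is $G_{v/2}*S$, with $S$ as in Lemma \ref{l:sup}. In the order of the statement, $V$ is at most $\bar V=C\log(1/v)$, $C\log(2v'/v)$, $C$ and $C$. The second bound follows from Plancherel's theorem. The fourth follows from It\^o's formula for $K_{v/2}(y-Y_t)$, since $\|\nabla K_{v/2}\|_2^2\le C/v$ and $\|\Delta K_{v/2}\|_2^2\le C/v^2$. With $\lambda^2=\log(1/v)/\bar V$, Lemma \ref{l:sup} bounds the expected supremum by $C\sqrt{\bar V\log(1/v)}$.

(iii). Fix $t>0$, $\alpha>0$ and a unit vector $e$. Take $v=h_*/2$ and $\xi(y)=e\cdot K_v(y-Y_t)$. We have
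\[
\int_{\sqrt v\le|z|\le1}(e\cdot k)^2\,dz=\frac1{8\pi}\log\frac1v,
\]
so Proposition \ref{p:pde} gives $V(y)\le(\frac12\sigma_t(y)^2+o(1))\Lambda$, uniformly in $y$. Apply Lemma \ref{l:sup} with $E=\{\sigma_t\le\alpha\}$ and $\lambda=2/\alpha$. The $v^{1/4}$-neighbourhood of $E$ contributes at most $e^{(2+o(1))\Lambda}$. Its complement contributes at most $e^{C_\alpha\Lambda-1/(4\sqrt v)}\to0$. Thus $\E(\sup_E|e\cdot\Xi_t|/\Lambda-\alpha)_+\to0$. Finite nets of values of $\alpha$ and $e$ give $\E\eta_t\to0$, and (i) allows dominated convergence in $t$.

(iv). Lemma \ref{l:sup} with $v=\ell^2/2$ and $\lambda=c\sqrt N\ell/\log N$ gives
\[
\PP(\|k_{\ell^2}*\bar\nu_t\|_\infty\ge\ell/2)\le N^Ce^{-cN\ell^2/\log N}.
\]
This is negligible, as $N\ell^2=r^2\delta^{-1/3}$. Take a union over a time grid of mesh $N^{-10}$. Outside a negligible event, no particle moves by more than $N^{-3}$ between grid times, or by $N$ in total. Since $\|\nabla k_{\ell^2}\|_\infty\le CN$, the claim follows.
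\end{proof}

Averaging in time removes the logarithm from the variance. Define
\[
W_t^2=\int\frac{|\widehat{\bar\nu}_t(\xi)|^2}{|\xi|+|\xi|^3}\,d\xi,\qquad\cW=\int_0^Tt^{-1/4}W_t\,dt .
\]

\begin{lemma}\label{l:time}
\begin{enumerate}[(i)]
\item $\E\cW\le CN^{-1/2}$. With probability at least $1-Ce^{-r^2}$, we have $\cW\le C\delta$ and $\int_0^T\|\Xi_t\|_\infty dt\le C(\Lambda+r)$.
\item With probability at least $1-e^{-r^2}/N$, for all $i$ and $t\le T$,
\[
\Big|\int_0^t(K_h-K_{h_*})*\bar\nu_s(Y^i_s)\,ds\Big|\le C\big(\delta+\sqrt{\Lambda/N}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For every deterministic measurable path $\gamma$ and $v\le v'\le1/2$,
\begin{equation}\label{var}
\E\Big(\int_0^T|K_v-K_{v'}|(\gamma_t-Y_t)\,dt\Big)^2\le Cv'\log(1/v').
\end{equation}
Indeed, by \eqref{band} the integrand at time $s$ has mean at most $C\sqrt{v'}$. Given $Y_s$, its mean at time $t>s$ is at most $C\int_0^{v'}\min\{u^{-3/2},u^{-1/2}(t-s)^{-1}\}du$. The integral of this over $t$ is at most $C\sqrt{v'}\log(1/v')$.

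(i). We have $\E W_t^2\le C/N$, and changing one path changes $\cW$ by at most $C/N$. The bounded differences inequality gives the claim for $\cW$. Next, $\int_0^T\|\Xi_t\|_\infty dt$ is the supremum of $\int_0^Te_t\cdot\Xi_t(\gamma_t)dt$ over a countable family of step functions with $|e_t|\le1$. Apply \eqref{tal} with $x=r^2$ and $\beta=C\sqrt{\log N}$. Here $V\le C$ by \eqref{var} and $|K_{1/2}|\le C$, and $\E Z\le C\Lambda$ by Lemma \ref{l:field}.

(ii). Given $Y^i$, the integral is, up to $O(1/N)$, an average of independent centred variables. They are bounded by $Ch^{-1/2}$ and have variance at most $C\Lambda/\log N$, by \eqref{var}. Apply \eqref{tal} to a single function with $x=r^2+C\log N$. Then take a union over $i$ and over a time grid of mesh $1/N$.
\end{proof}

\subsection{Comparison of the empirical measures}
Let $\tau$ be the first time at which
\[
|D_t|_\infty\ge\ell,\qquad\text{or}\qquad\|k_{\ell^2}*\bar\nu_t\|_\infty\ge\ell,\qquad\text{or}\qquad|Y_t-Y_0|_\infty\ge N.
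\]
Put $\tau=T$ if this does not happen in $[0,T]$. In this subsection $0<t<\tau$, and we often omit $t$. Let $\mu^\vartheta$ be the empirical measure of the points $Y^j+\vartheta D^j$, for $0\le\vartheta\le1$. H\"older's inequality gives, for conjugate exponents,
\begin{equation}\label{transport}
|\la\omega,f\ra|\le|D|_p\sup_\vartheta\|\nabla f\|_{L^{p'}(\mu^\vartheta)} .
\end{equation}

\begin{lemma}\label{l:apriori}
\begin{enumerate}[(i)]
\item Let $m$ be $\rho$ or $\mu^\vartheta$. Then $m(B(x,R))\le CR^2$ for $R\ge\ell$. For $v\ge\ell^2$ and $p>2$,
\[
w_v*m\le C,\qquad w_v^2*m\prec1,\qquad w_v^p*m\le C_pv^{1-p/2}.
\]
\item $\|K_v*\nu\|_\infty\prec\ell$ for $v\ge\ell^2$. For all $0<v\le1$,
\[
\|K_v*\nu\|_\infty\prec\ell v^{-1/2},\qquad\|\nabla K_v*\nu\|_\infty\prec\ell v^{-1/2}+\ell^2v^{-1}.
\]
\item If $|f|+|\nabla f|\le w_{\ell^2}(\cdot-x)^2$ for some $x$, then $|\la\nu,f\ra|\prec\ell$.
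\end{enumerate}
\end{lemma}

\begin{proof}
(i). The function $G_{2\ell^2}*\bar\nu=\nabla\cdot G_{\ell^2}*(k_{\ell^2}*\bar\nu)$ is bounded by $C$. This gives the bound on balls for $\bar\mu$, and then for $\mu^\vartheta$ because $|D|_\infty\le\ell$. The other bounds follow by summing over dyadic annuli.

(ii). By \eqref{transport} and (i), $\|k_{\ell^2}*\omega\|_\infty\prec\ell$, and therefore $\|k_{\ell^2}*\nu\|_\infty\prec\ell$. For $v\ge\ell^2$ write $K_v=-\chi\theta_\eps*G_{v-\ell^2}*k_{\ell^2}$. This proves the first claim, and the others for $v\ge2\ell^2$. For $v\le2\ell^2$ use (i) and $w_v\le C\ell v^{-1/2}w_{\ell^2}$.

(iii). Cutting $f$ off smoothly outside $B(x,N)$ costs $O(N^{-2})$, and then $\|\nabla f\|_1\prec1$. Thus $|\la\nu,G_{\ell^2}*f\ra|=|\int(k_{\ell^2}*\nu)\cdot\nabla f|\prec\ell$. Finally, $|f-G_{\ell^2}*f|\le C\ell\,w_{\ell^2}(\cdot-x)^2$, and (i) applies.
\end{proof}

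\begin{lemma}\label{l:drift}
Let $0<u\le T+1$, and suppose that $|\nabla^n\phi|\le Cw_u(\cdot-x)^{n+1}$ for $n=1,2$. Then
\begin{equation}\label{d1}
|\cR_t(\phi)|\prec\ell\,(u^{-1/2}+t^{-1/8})+\ell^2u^{-1}(1+w_u*\mu_t(x)).
\end{equation}
If $u\ge\ell^2$, then $f_t(z)=\int\rho_t(y)\nabla\phi(y)\cdot K(y-z)\,dy$ satisfies
\begin{gather}
|\cR_t(\phi)-\bar\cR_t(\phi)-\la\bar\nu_t,f_t\ra|\le Cu^{-3/4}t^{-1/8}(|D_t|_4+\delta),\label{d2}\\
|\la\bar\nu_t,f_t\ra|\le Cu^{-3/4}t^{-1/4}W_t.\label{d3}
\end{gather}
\end{lemma}

\begin{proof}
Define the symmetric form
\[
Q_v(m,m')=\iint(\nabla\phi(y)-\nabla\phi(z))\cdot K_v(y-z)\,m(dy)\,m'(dz).
\]
Since $K$ is odd, $\cR(\phi)=\frac12Q_0(\mu,\mu)-\frac12Q_0(\rho,\rho)$. We have
\[
|\nabla\phi(y)-\nabla\phi(z)|\le C|y-z|\big(w_u(y-x)^3+w_u(z-x)^3\big).
\]
So Lemmas \ref{l:ker} and \ref{l:apriori}(i) give, for $m,m'\in\{\mu,\bar\mu,\rho\}$ and $v\ge\ell^2$,
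\begin{equation}\label{sym}
|Q_0(m,m')-Q_v(m,m')|\prec v\,\big(w_u^3*(m+m')\big)(x).
\end{equation}

For \eqref{d1}, take $v=\ell^2$. The error \eqref{sym} is covered by the last term of \eqref{d1}. What remains is
\[
\la\nu,\nabla\phi\cdot(G_v*b)\ra+\la\mu,\nabla\phi\cdot(K_v*\nu)\ra.
\]
If $u\ge\ell^2$, this is $\prec\ell(u^{-1/2}+t^{-1/8})$ by Lemma \ref{l:apriori}. If $u\le\ell^2$, it is at most $Cw_u^2*(\mu+\rho)(x)\prec\ell^2/u$.

The left side of \eqref{d2} equals $|Q_0(\rho,\omega)+\frac12Q_0(\nu,\nu)|$. Replace $Q_0$ by $Q_v$ with $v=\ell^{4/3}=\delta^{10/9}$. By \eqref{sym} the error is $\prec vu^{-1/2}$. By Lemma \ref{l:apriori}(ii) and (iii),
\[
\tfrac12|Q_v(\nu,\nu)|=|\la\nu,\nabla\phi\cdot(K_v*\nu)\ra|\prec\ell^2(u^{-1/2}+v^{-1/2})\le Cvu^{-1/2}.
\]
Next, $Q_v(\rho,\omega)=\la\omega,\nabla\phi\cdot(G_v*b)\ra+\la\omega,G_v*f\ra$. By \eqref{transport} with $p=4$, the first term is at most $C|D|_4(u^{-3/4}+t^{-1/8}u^{-1/4})$. For the second, take $p=2$ and use Jensen's inequality with $G_v*\mu^\vartheta\le C$. This bounds it by
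\[
C|D|_2\|\nabla f\|_2\le C|D|_2\|\rho\nabla\phi\|_2\le C|D|_4u^{-1/2},
\]
and \eqref{d2} follows.

For \eqref{d3}, put $g=\rho\nabla\phi$. Then $\|g\|_1+\|g\|_2\le Cu^{-1/2}$ and $\|\nabla g\|_2\le Ct^{-1/2}u^{-1}$. Hence
\[
\int|\widehat f|^2(|\xi|+|\xi|^3)\,d\xi\le C\big(\|g\|_1^2+\|g\|_2\|\nabla g\|_2\big)\le Ct^{-1/2}u^{-3/2},
\]
and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s:t1}

\subsection{The short-range force}

\begin{proposition}\label{p:near}
Outside a negligible event, for all $i$ and $t\le\tau$,
\[
\Big|\int_0^t(K-K_h)*\nu_s(X^i_s)\,ds\Big|\le C\delta .
\]
\end{proposition}

\begin{proof}
We split the force at a scale $a$, and distinguish two cases.

\emph{Case 1: $r\le\delta^{-1/8}$.} We take $a=\ell^2$.

\emph{Case 2: $r>\delta^{-1/8}$.} We take $a$ within a factor $2$ of $\delta^{1/24}/(\sqrt N+N\ell^2)$, such that $h/a^2$ is a power of $2$. Here $N^{-1/2}\le\delta^{9/8}$, so $1/(Na)\le C\delta^{13/12}$.

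In both cases $a\ge N^{-2}$ and
\begin{equation}\label{apar}
a+\ell^2+r\sqrt{a(\ell^2+a)}\le C\delta^{49/48}.
\end{equation}
Fix $i$, and put $S_t=w_{a^2}*\mu_t(X^i_t)$ and $F^j_t=K*\mu_t(X^j_t)$. For $t<\tau$, Lemma \ref{l:apriori}(i) gives $aS_t\le C(\ell^2+a)$.

\medskip\noindent\emph{Step 1: distances below $a$.} We show that, outside a negligible event, a bound $\int_0^\tau S_t\,dt\le C$ implies
\begin{equation}\label{coll}
\int_0^\tau|(K-K_{a^2})*\nu_t(X^i_t)|\,dt\le C\delta,\qquad\int_0^\tau|F^i_t|\,dt\le C.
\end{equation}
Let $\varphi(z)=a\log(1+|z|/a)$, with $\nabla\varphi(0)=0$. Then
\[
\nabla\varphi=a\,w_{a^2}\frac z{|z|},\qquad\Delta\varphi=a^2w_0w_{a^2}^2,\qquad w_0\le2w_{a^2}+4\Delta\varphi .
\]
For $|z|\le|z'|$ with $z'\ne0$, an elementary computation gives
\begin{equation}\label{philip}
|\nabla\varphi(z)-\nabla\varphi(z')|\le3a\,w_{a^2}(z)\,|z-z'|/|z'|.
\end{equation}
Put $z_j=X^i-X^j$ and $P_t=\frac1N\sum_{j:z_j\ne0}\Delta\varphi(z_j)$. Then $|F^i|\le C(S+P)$. By oddness of $K$ and \eqref{philip},
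\[
\Big|\frac1N\sum_j\nabla\varphi(z_j)\cdot F^j\Big|
=\Big|\frac1{2N^2}\sum_{j,l}(\nabla\varphi(z_j)-\nabla\varphi(z_l))\cdot K(X^j-X^l)\Big|\le CaS(S+P).
\]
Apply It\^o's formula to $\frac1N\sum_j\varphi(z_j)$. As $\varphi$ is Lipschitz and subharmonic, we may mollify it and pass to the limit by Fatou's lemma and \eqref{int}. Each $z_j$ moves by at most $CN$ before time $\tau$, so
\[
2\int_0^\tau P\,dt\le Ca\log N+C(\ell^2+a)\int_0^\tau(S+P)\,dt+|M_\tau|.
\]
Here $M$ is a martingale with
\[
\la M\ra_\tau\le4\int_0^\tau(aS)^2dt\le Ca(\ell^2+a)\int_0^\tau S\,dt.
\]
The integral of $P$ is finite by \eqref{int}, so it can be absorbed on the left. By \eqref{apar}, $\int_0^\tau P\,dt\prec\delta^{49/48}$ outside a negligible event. Since $|K-K_{a^2}|\le C\Delta\varphi$ and $\|K-K_{a^2}\|_1\le Ca$, we obtain \eqref{coll}.

\medskip\noindent\emph{Step 2: distances above $a$ in Case 1.} Now $w_{a^2}*\mu_t\le C$ everywhere, so \eqref{coll} holds. Put $\psi=-\int_{a^2}^hK_v\,dv$. This function is odd, and $\Delta\psi=K_{a^2}-K_h$. For $\Psi_t=\psi*\nu_t(X^i_t)$, It\^o's formula reads
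\[
d\Psi=2\Delta\psi*\nu(X^i)\,dt+\nabla\psi*\nu(X^i)\,(F^idt+\sqrt2\,dB^i)+\cR(\psi(X^i-\cdot))\,dt-\frac{\sqrt2}N\sum_j\nabla\psi(z_j)\,dB^j .
\]
Integrating Lemma \ref{l:apriori}(ii) and \eqref{d1} over $v$ gives
\[
|\Psi_t|+\|\nabla\psi*\nu_t\|_\infty\prec\ell\sqrt h,\qquad|\cR_t(\psi(X^i_t-\cdot))|\prec\ell\sqrt h\,t^{-1/8}.
\]
Also $|\nabla\psi|\prec1$ and $|\nabla\psi|*\mu\prec h$. Hence the martingale part has quadratic variation $\prec\ell^2h+h/N\le2\ell^2h$. Using $\int_0^\tau|F^i|\le C$, we get, outside a negligible event,
\[
\sup_{t\le\tau}\Big|\int_0^t(K_{a^2}-K_h)*\nu_s(X^i_s)\,ds\Big|\prec r\ell\sqrt h\le\delta^{25/24}.
\]

\medskip\noindent\emph{Step 3: distances above $a$ in Case 2.} Let $\Gamma$ be the set of points of $N^{-10}\mathbb Z^2$ within distance $2N$ of an initial position. It depends only on $X_0$, and $|\Gamma|\le N^C$. Let $v$ range over the numbers $2^na^2\in[a^2,h]$. For each $v$, let $\phi$ be $\sqrt v\,G_v$ or a component of $K_v-K_{2v}$. Define
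\[
Z_t=\max_{v,\phi}\max_{x\in\Gamma}|\phi*\nu_t(x)|.
\]
For $x\in\Gamma$, $t<\tau$ and $R\ge a$, we have $\mu_t(B(x,R))\le C(R^2+RZ_t)$. For $R\le\sqrt h$ this follows by taking $v\asymp R^2$, and for larger $R$ from Lemma \ref{l:apriori}(i). Consequently, for $u\ge a^2$,
\begin{equation}\label{mass}
w_u*\mu_t(x)\le C+CZ_t\log N,\qquad w_u^6*\mu_t(x)\le C(u^{-2}+Z_tu^{-5/2}).
\end{equation}
We claim that, outside a negligible event,
\begin{equation}\label{Z}
\int_0^\tau Z_t\,dt\prec\delta^{25/24}.
\end{equation}
This will finish the proof. Indeed, $X^i_t$ lies within $N^{-10}$ of $\Gamma$, and all kernels involved are $CN^4$-Lipschitz. So \eqref{Z} gives $\int_0^\tau S\le C$, hence \eqref{coll}. Summing over the $O(\log N)$ values of $v$, it also gives $\int_0^\tau|(K_{a^2}-K_h)*\nu_t(X^i_t)|dt\le\delta$.

Fix $v$ and $\phi$, and apply \eqref{duh} to $\phi(x-\cdot)$. With $u=v+t-s$, Lemma \ref{l:ker} gives
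\[
|\nabla^nG_{t-s}*\phi|\le C\sqrt v\,w_u^{n+2}\le C\sqrt{v/u}\,w_u^{n+1},\qquad n=0,1,2.
\]
By Lemma \ref{l:apriori}, the initial term is $\prec\ell\sqrt{v/(v+t)}$ if $v+t\ge\ell^2$, and $\prec\ell^2\sqrt v/(v+t)$ otherwise. The drift term is bounded by \eqref{d1} and \eqref{mass}. After maximising over $x\in\Gamma$ and integrating over $t\le\tau$, these two terms contribute
\begin{equation}\label{det}
\prec\ell\sqrt h+\ell^2\int_0^\tau Z_t\,dt .
\end{equation}

Let $M_t(x)$ be the stochastic integral in \eqref{duh}, with upper limit $t\wedge\tau$. Take $t_0\in[0,v)$, the times $t_n=t_0+nv\le T$, points $x_n\in\Gamma$, and signs. The sum $v\sum_n\pm M_{t_n}(x_n)$ has the form $\frac{\sqrt2}N\sum_j\int_0^\tau g_s(X^j_s)\cdot dB^j_s$, where
\[
|g_s|\le Cv^{3/2}\sum_{t_n\ge s}w_{v+t_n-s}(\cdot-x_n)^3.
\]
By Minkowski's inequality and \eqref{mass},
\[
\|g_s\|_{L^2(\mu_s)}\le Cv^{3/2}\sum_{1\le n\le1+T/v}\big((nv)^{-1}+Z_s^{1/2}(nv)^{-5/4}\big)\le C\big(v^{1/2}\log N+v^{1/4}Z_s^{1/2}\big).
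\]
So, for all these choices, the quadratic variation is at most the same random variable
\[
V=\frac CN\Big(v\log^2N+\sqrt v\int_0^\tau Z_s\,ds\Big).
\]
Condition on $X_0$ and sum the exponential martingales over the $N^{C/v}$ choices of points and signs. Then average over $t_0$ by Jensen's inequality. For every $\lambda>0$ this yields
\[
\E\exp\Big(\lambda\int_0^T\max_{x\in\Gamma}|M_t(x)|\,dt-\frac{\lambda^2V}2\Big)\le N^{C/v}.
\]
Outside a negligible event, the integral is therefore $\prec\lambda V+(v^{-1}+r^2)/\lambda$. Choose $\lambda=N\delta^{25/24}/(\sqrt v(\delta+\sqrt v))$. Then
\begin{gather*}
\lambda V\prec\delta^{25/24}+\delta^{1/24}\int_0^\tau Z_s\,ds,\qquad\frac{r^2}\lambda\le2\delta^{23/24}h,\\
\frac1{v\lambda}\le\frac{\delta^{-1/24}}{Na}+\frac{\delta^{-25/24}}N\le C\delta^{25/24}.
\end{gather*}
Add \eqref{det} and sum over $v$ and $\phi$. We get $\int_0^\tau Z\prec\delta^{25/24}+\delta^{1/24}\int_0^\tau Z$. Since $Z$ is bounded, \eqref{Z} follows.
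\end{proof}

\subsection{The equation for the distance}

\begin{proposition}\label{p:lin}
With probability at least $1-2e^{-r^2}/N$, for all $i$ and $t\le\tau$,
\begin{equation}\label{lin}
D^i_t=\int_0^t\big(b_s(X^i_s)-b_s(Y^i_s)\big)ds+\frac1{\sqrt N}\int_0^t\Xi_s(Y^i_s)\,ds+\mathcal E^i_t,
\end{equation}
where
\[
|\mathcal E^i_t|\le C\Big(\delta+\sqrt{\Lambda/N}+\cW+\int_0^ts^{-1/4}|D_s|_4\,ds\Big).
\]
\end{proposition}

\begin{proof}
We have $\dot D^i=b(X^i)-b(Y^i)+K*\nu(X^i)$, and
\begin{align*}
K*\nu(X^i)={}&N^{-1/2}\Xi(Y^i)+(K-K_h)*\nu(X^i)+(K_h-K_{h_*})*\bar\nu(Y^i)\\
&+\big[K_h*\bar\nu(X^i)-K_h*\bar\nu(Y^i)\big]+K_h*\omega(X^i).
\end{align*}
The second and third terms are covered by Proposition \ref{p:near} and Lemma \ref{l:time}(ii). By the definition of $\tau$, the bracket is at most $C\ell^2h^{-1/2}=C\delta^{4/3}$.

For the last term, subtract the two versions of \eqref{duh} for $\phi=K_h(x-\cdot)$. The initial terms cancel. By \eqref{d2} and \eqref{d3}, for $t\le\tau$,
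\[
\|K_h*\omega_t\|_\infty\le C\int_0^t(t-s)^{-3/4}s^{-1/4}(|D_s|_4+W_s+\delta)\,ds+\|G_{h/2}*M_t\|_\infty,
\]
where
\[
M_t=\frac{\sqrt2}N\sum_j\int_0^{t\wedge\tau}\big[\nabla K_{h/2+t-s}(\cdot-Y^j_s)-\nabla K_{h/2+t-s}(\cdot-X^j_s)\big]dB^j_s .
\]
This is an $L^2(\R^2)$-valued stochastic integral. Since $\|\nabla^2K_u\|_2\le C/u$, its quadratic variation is at most $C\ell^2/(Nh)$. The Burkholder inequality in Hilbert space \cite{Pi} gives $(\E\|M_t\|_2^p)^{1/p}\le C\sqrt{p\ell^2/(Nh)}$ for $p\ge2$. Also $\|G_{h/2}*M_t\|_\infty\le Ch^{-1/2}\|M_t\|_2$. Markov's inequality with $p=r^2\log^2N$ shows that, outside a negligible event,
\[
\int_0^T\|G_{h/2}*M_t\|_\infty dt\prec\frac{r\ell}{h\sqrt N}=\delta^{7/6}.
\]
Integrating the bound for $\|K_h*\omega_t\|_\infty$ in time completes the proof.
\end{proof}

\subsection{The upper bound}
Let $r\ge\Lambda$. By Proposition \ref{p:lin} and Lemma \ref{l:time}(i), with probability at least $1-Ce^{-r^2}$,
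\[
|D_t|_\infty\le C\delta+C\int_0^ts^{-1/4}|D_s|_\infty ds\qquad\text{for }t\le\tau.
\]
Gr\"onwall's lemma gives $|D_t|_\infty\le C\delta<\ell$ on $[0,\tau]$. By Lemma \ref{l:field}(iv), $\tau=T$ outside a further negligible event. Thus $\PP(\cD_N>C\delta)\le Ce^{-N\delta^2}$. Rescaling $\delta$ by a constant gives the upper bound.

\subsection{The lower bound}
Fix a nonzero $\phi\in C_c^\infty(\R^2)$, and let $f_t$ be as in Lemma \ref{l:drift}. We first find $t_1\le T$ such that $\zeta=\int_0^{t_1}f_s(Y_s)ds$ has variance at least $c>0$ for all small $\eps$.

Suppose that for $\eps=0$ the variance vanishes for every $t_1$. Then $f_s(Y_s)$ is deterministic for each $s>0$. Since $\rho_s>0$, and $f_s$ is continuous and vanishes at infinity, $f_s=0$. Taking the Laplacian gives $\nabla\cdot(\rho_s\nabla\phi)=0$, so $\int\rho_s|\nabla\phi|^2=0$, a contradiction. By Proposition \ref{p:pde}, $\zeta$ converges boundedly as $\eps\to0$. So $t_1$ exists, after decreasing $\eps_0$.

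On $\{\cD_N<\delta\}$ we have $\tau=T$ outside a negligible event. It\^o's formula gives
\[
d\la\omega,\phi\ra=\big(\la\omega,\Delta\phi\ra+\cR(\phi)-\bar\cR(\phi)\big)dt+dM,\qquad\la M\ra_\tau\le C\ell^2/N.
\]
By \eqref{transport} and \eqref{d2} with $u=1$, outside a negligible event $\cD_N<\delta$ implies
\[
\Big|\frac1N\sum_j\big(\zeta(Y^j)-\E\zeta\big)\Big|=\Big|\int_0^{t_1}\la\bar\nu_s,f_s\ra ds\Big|\le C_1\delta .
\]
The summands are independent and bounded, and their variance is at least $c$. Kolmogorov's exponential lower bound \cite[Lemma 8.1]{LT} says that such an average exceeds $y$ with probability at least $e^{-CNy^2}$, if $CN^{-1/2}\le y\le c$. Hence
\[
\PP(\cD_N\ge\delta)\ge e^{-Cr^2}-N^Ce^{-r^2\log^2N}\ge e^{-2Cr^2}.
\]
This proves Theorem \ref{t1}.\qed

\section{Proof of Theorem \ref{t2}}\label{s:t2}

\subsection{All paths are close to $\cU$}
Take $\delta=N^{-1/2}$. By Theorem \ref{t1} and Lemma \ref{l:field}(iv), $\max_{i,t}|U^i_t|\le C$ and $\tau=T$ with probability tending to one. Conditioning on $Y^i$ gives $\E|\Xi_s(Y^i_s)|^4\le C\Lambda^2$. Take the norm $|\cdot|_4$ in \eqref{lin} and use $\E\cW\le CN^{-1/2}$. Gr\"onwall's lemma gives $\sup_t|D_t|_4=O_P(\sqrt{\Lambda/N})$. The error $\mathcal E^i_t$ is therefore of the same order, uniformly in $i$ and $t$. By Proposition \ref{p:pde} and dominated convergence,
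\begin{equation}\label{U}
U^i_t=\int_0^t\big(A_s(Y^i_s)U^i_s+\Lambda^{-1}\Xi_s(Y^i_s)\big)ds+o_P(1),
\end{equation}
uniformly in $i$ and $t$. The vector $\Lambda^{-1}\Xi_s(Y^i_s)$ lies within $\eta_s$ of the disc of radius $\sigma_s(Y^i_s)$. Lemma \ref{l:field}(iii) and Gr\"onwall's lemma show that $\max_i\operatorname{dist}(U^i,\cU)\to0$ in probability.

\subsection{Peaks at every place and scale}
Fix an integer $m\ge2$, and put
\[
q=\lfloor(\log N)^{1/(2m+4)}\rfloor,\qquad a_j=q^{-j}.
\]
Then $\log q\sim\Lambda/(2m+4)$ and $\eps\le\sqrt{h_*}\le a_m$.

\begin{lemma}\label{l:peak}
Fix $t>0$, $x\in\R^2$, a unit vector $e$, and $2\le j\le m$. The field $H=e\cdot(\Xi_t^{a_j^2}-\Xi_t^{a_{j-1}^2})$ satisfies
\[
\inf_{|z-x|\le2a_1}\ \max_{|y-z|\le a_{j-1}}H(y)\ge(2\sigma_t(x)-o_P(1))\log q .
\]
\end{lemma}

\begin{proof}
Write $a=a_{j-1}$, $\sigma=\sigma_t(x)>0$ and $\kappa=e\cdot(K_{a_j^2}-K_{a^2})$.

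\emph{Covariance.} Let $y,y'\in B(x,4a_1)$ with $|y-y'|\le a$, and put $d=\max\{|y-y'|,a_j\}$. We claim that, uniformly in these points,
\begin{equation}\label{cov}
\E H(y)H(y')=\sigma^2\log(a/d)+o(\log q).
\end{equation}
By Lemma \ref{l:ker} and $\eps\le a_j$,
\[
|\kappa|\le C\min\{w_{a_j^2},a^2|z|^{-3}\},\qquad|\kappa+\chi e\cdot k|\le C(a_j^2|z|^{-3}+a^{-1}).
\]
Consider $\int\kappa(z)\kappa(z+y'-y)\,dz$. The regions $|z|\le4d$ and $|z|\ge a$ contribute $O(1)$. In between, the integrand is $\chi^2(e\cdot k)^2+O(d|z|^{-3}+(a|z|)^{-1})$. So the integral equals $\frac{\chi^2}{4\pi}\log(a/d)+O(1)$. In the covariance it carries the weight $\rho_t(y-z)$. Since $|z\kappa(z)|\le C$ and $\|\kappa\|_1\le Ca$, replacing this weight by $\rho_t(y)$ costs $o(1)$. The product of the means is $o(1)$ as well. Finally $\rho_t(y)=\rho^0_t(x)+o(1)$, and \eqref{cov} follows.

\emph{Expected maximum.} Fix integers $n,p\ge2$. Put $s=a/(4n)$ and $n_1=\lfloor q^{1/p}\rfloor$. In a square of side $s$ inside $B(x,4a_1)$, with lower left corner $y_0$, consider the points
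\[
y_0+s\sum_{l=1}^{p-1}(4n_1)^{-l}\iota_l,\qquad\iota_l\in\{1,\dots,n_1\}^2.
\]
If two labels first differ at level $l$, the points are at distance at least $c_{n,p}\,aq^{-l/p}$. By \eqref{cov},
\[
\E(H(y)-H(y'))^2\ge\big(2\sigma^2(p-l)/p-o(1)\big)\log q.
\]
These increments dominate those of a Gaussian branching random walk with $p-1$ generations, $n_1^2$ children per vertex, and steps of variance $(\sigma^2/p-o(1))\log q$. Choosing the best child in each generation shows that the expected maximum of this walk is at least
\begin{equation}\label{brw}
\big(2\sigma(p-1)/p-o(1)\big)\log q.
\end{equation}
By the Sudakov--Fernique inequality \cite[Theorem 3.15]{LT}, the same bound holds for the Gaussian vector with the covariance of $H$ on these points.

It also holds for $H$ itself, by Lindeberg's replacement argument as in \cite{Ch}. Indeed, the function $\lambda^{-1}\log\sum_ye^{\lambda H(y)}$ is within $2\lambda^{-1}\log q$ of the maximum. Its third derivatives have total size at most $C\lambda^2$, and the summands of $H$ are bounded by $C\sqrt{\log N/N}$. So the two expected maxima differ by at most $C\lambda^{-1}\log q+C\lambda^2(\log N)^{3/2}N^{-1/2}$, which is $o(1)$ for $\lambda=\log N$.

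\emph{Concentration.} Each disc in the statement contains a square from a fixed grid of mesh $a/2$, and $O(q^{2m})$ such squares suffice. In each of them choose $n^2$ squares of side $s$ at mutual distance at least $s$. Let $Z$ be the average of the $n^2$ maxima of $H$ over the point sets above. Then $\E Z$ is at least \eqref{brw}. Moreover, $Z$ is a supremum of the type in \eqref{tal}, with $\beta\le C\sqrt{\log N}$. By \eqref{cov}, we may take $V=(\sigma^2/n^2+o(1))\log q$. Therefore
\[
Z\ge\E Z-C(\sigma\sqrt m/n+o(1))\log q
\]
except with probability $2q^{-2m-1}$. Take a union over the grid squares. As $n$ and $p$ are arbitrary, the lemma follows.
\end{proof}

\subsection{A particle that follows the peaks}

\begin{proposition}\label{p:follow}
Let $x$ and $e$ be step functions on $[0,T]$ with $|e_t|=1$. Then, in probability,
\[
\min_i\int_0^T\min\Big\{1,\ |Y^i_t-x_t|+\big(\sigma_t(x_t)-\Lambda^{-1}e_t\cdot\Xi_t(Y^i_t)\big)_+\Big\}dt\longrightarrow0.
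\]
\end{proposition}

\begin{proof}
Fix $m$. Let $H^j_t$ be the field of Lemma \ref{l:peak} with $e=e_t$. Let $\tilde H^j_t$ be the same sum without the particles $i\le N^{1/4}$. Then $\|H^j_t-\tilde H^j_t\|_\infty\le CN^{-1/4}\sqrt{\log N}$.

\emph{The curve.} Let $t_j$ be the largest multiple of $a_j^2$ not exceeding $t$. These time grids are nested. Put $\gamma^1_t=x_{t_1}$. For $2\le j\le m$, let $\gamma^j_t$ be the lexicographically first maximiser of $\tilde H^j_{t_j}$ on the closed disc of radius $a_{j-1}$ around $\gamma^{j-1}_t$. Then $\gamma^j$ is constant on the cells of the $j$-th grid, and it is independent of the particles $i\le N^{1/4}$.

Fix a time $t>0$ near which the controls are constant, and let $N$ be large. If $|y-\gamma^m_t|\le a_m$, then $|y-\gamma^j_t|\le2a_j$ for all $j$. Hence
\[
H^j_t(y)\ge\max_{|z-\gamma^{j-1}_t|\le a_{j-1}}H^j_t(z)-2\|H^j_t-\tilde H^j_{t_j}\|_\infty-2a_j\|\nabla H^j_t\|_\infty .
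\]
The last two terms are $O_P(\sqrt\Lambda)$ by Lemma \ref{l:field}(ii). Use Lemma \ref{l:peak} and sum over $j$. Uniformly in these $y$,
\[
e_t\cdot\Xi_t(y)\ge\Big(\frac{m-1}{m+2}\,\sigma_t(x_t)-o_P(1)\Big)\Lambda-\|\Xi^{a_1^2}_t\|_\infty-\|\Xi_t-\Xi^{a_m^2}_t\|_\infty .
\]
By Lemma \ref{l:field}(i), the last two norms have mean at most $C\Lambda/\sqrt m$, with $C$ independent of $m$. By bounded convergence,
\begin{equation}\label{theta}
\limsup_N\E\int_0^T\sup_{|y-\gamma^m_t|\le a_m}\min\Big\{1,\big(\sigma_t(x_t)-\Lambda^{-1}e_t\cdot\Xi_t(y)\big)_+\Big\}dt\le\frac C{\sqrt m}.
\end{equation}

\emph{The particle.} Condition on the particles $i>N^{1/4}$. Choose $R$ with $\PP(|Y_0|\le R)\ge1/2$, and consider a particle $i\le N^{1/4}$ with $|Y^i_0|\le R$. Define a continuous path $g$ starting at $Y^i_0$ as follows. In each cell of the $m$-th grid, it moves linearly to the value of $\gamma^m$ during the first fraction $1/m$ of the cell, and then rests.

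The path $\gamma^j-\gamma^{j-1}$ has at most $Ca_j^{-2}$ jumps, each of size at most $2a_{j-1}$. The path $\gamma^1$ has boundedly many bounded jumps. So the squared jumps of $\gamma^m$ sum to $O(q^2)$, and
\[
\int_0^T|\dot g|^2dt=O(q^2a_m^{-2})=O(q^{2m+2})=o(\log N).
\]
By the Cameron--Martin formula and symmetry, a shift of a Brownian ball by $g-g_0$ reduces its probability by at most a factor $\exp(-C\int|\dot g|^2)$. The centred ball of radius $a_m$ has probability at least $\exp(-Ca_m^{-2})$. The bounded drift of $Y^i$ is removed by Girsanov's theorem and the Cauchy--Schwarz inequality. Thus, conditionally,
\[
\PP\Big(\sup_{t\le T}|Y^i_t-g_t|\le a_m\Big)\ge c\exp\Big(-C\int_0^T|\dot g|^2dt-Ca_m^{-2}\Big)=N^{-o(1)}.
\]
The $\lfloor N^{1/4}\rfloor$ trials are conditionally independent, so one of them succeeds with probability tending to one. For that particle, $|Y^i_t-\gamma^m_t|\le a_m$ and $|Y^i_t-x_t|\le3a_1$ outside a set of times of measure $T/m+o(1)$. Now use \eqref{theta} and let $m\to\infty$.
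\end{proof}

\subsection{Conclusion}
Solutions of \eqref{control} with step controls and $|e_t|=1$ are dense in $\cU$. To see this, first approximate $x$ almost everywhere by step functions. Then approximate $e$ weakly by step functions of modulus one, and use that the equation is linear in $e$.

Let $U$ be such a solution, and let $i$ be the minimiser in Proposition \ref{p:follow}. Then $Y^i_t\to x_t$ in measure on $[0,T]\times\Omega$. The length of $\Lambda^{-1}\Xi_t(Y^i_t)$ is at most $\sigma_t(Y^i_t)+\eta_t$. Its component along $e_t$ is at least $\sigma_t(x_t)-o(1)$ in measure. So this vector converges to $\sigma_t(x_t)e_t$ in measure, and by Lemma \ref{l:field}(iii) also in $L^1$. Likewise $A_t(Y^i_t)\to A_t(x_t)$ in $L^1$.

By \eqref{U} and Gr\"onwall's lemma, $U^i\to U$ uniformly, in probability. As $\cU$ is compact, finitely many such $U$ approximate all of it. This proves the Hausdorff convergence. Finally, $c_T>0$ because $\sigma_t>0$ for $t>0$.\qed

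\section{Proof of Proposition \ref{p:pde}}\label{s:pde}

Write $\|\cdot\|$ for the norm of $L^1\cap L^\infty$. Since $\|K*f\|_\infty\le C\|f\|$ uniformly in $\eps$, the equation
\[
\rho_t=G_t*\rin-\int_0^t\nabla G_{t-s}*(b_s\rho_s)\,ds
\]
has a unique local solution by contraction. It extends as long as $\|\rho_t\|$ stays bounded. It is a probability density, since the law of the diffusion with drift $b$ solves the same linear equation.

Consider an interval on which $\|\rho_t\|\le C$. The equation gives $[\rho_t]_{C^{1/2}}\le Ct^{-1/4}$. In the formula
\[
\nabla b_t=\chi\,\theta_\eps*\int_0^\infty\nabla^2G_v*\rho_t\,dv,
\]
the integrand is therefore bounded by $C\min\{v^{-3/4}t^{-1/4},v^{-1},v^{-2}\}$. Hence $\|\nabla b_t\|_\infty\le C\log(2+1/t)\le Ct^{-1/8}$, and $\nabla b_t$ is uniformly continuous. It follows that $[b_s\rho_s]_{C^{1/2}}\le Cs^{-1/4}$, and so
\[
\|\nabla\rho_t\|_\infty\le Ct^{-1/2}+C\int_0^t(t-s)^{-3/4}s^{-1/4}ds\le Ct^{-1/2}.
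\]
In particular, these bounds hold for $\rho^0$ on $[0,T]$.

The kernel $\theta_\eps*k-k$ is odd, is bounded by $C/|z|$, and is supported in $|z|\le C\eps$. Therefore
\[
\|b_t-b^0_t\|_\infty\le C\|\rho_t-\rho^0_t\|+C\eps^2t^{-1/2}.
\]
As long as $\|\rho_t-\rho^0_t\|\le1$, this gives
\[
\|\rho_t-\rho^0_t\|\le C\int_0^t(t-s)^{-1/2}\big(\|\rho_s-\rho^0_s\|+\eps^2s^{-1/2}\big)ds,
\]
and hence $\|\rho_t-\rho^0_t\|\le C\eps^2$. For small $\eps$ the solution thus exists on $[0,T]$ and obeys all the stated bounds. The convergence $\nabla b_t\to A_t$ follows from the formula for $\nabla b_t$ by dominated convergence.\qed

\begin{thebibliography}{99}\small
\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations, Ann. Scuola Norm. Sup. Pisa 22 (1968).
\bibitem{BDP} A. Blanchet, J. Dolbeault, B. Perthame, Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions, Electron. J. Differential Equations 2006, no. 44.
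\bibitem{BP} N. Boers, P. Pickl, On mean field limits for dynamical systems, J. Stat. Phys. 164 (2016).
\bibitem{BC} L. Bol, L. Chen, Mean-field derivation of a two-dimensional signal-dependent parabolic-elliptic Keller--Segel system in algebraic scaling, arXiv:2605.15718.
\bibitem{BDG} E. Bolthausen, J.-D. Deuschel, G. Giacomin, Entropic repulsion and the maximum of the two-dimensional harmonic crystal, Ann. Probab. 29 (2001).
\bibitem{BJW} D. Bresch, P.-E. Jabin, Z. Wang, Mean field limit and quantitative estimates with singular attractive kernels, Duke Math. J. 172 (2023).
\bibitem{CP} A. Ca\~nizares Garc\'ia, P. Pickl, Microscopic derivation of the Keller--Segel equation in the sub-critical regime, arXiv preprint, March 2017.
\bibitem{CGH} J. A. Carrillo, S. Guo, A. Holzinger, Propagation of chaos for multi-species moderately interacting particle systems up to Newtonian singularity, arXiv:2501.03087.
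\bibitem{CRT} N. Cazacu, A. Richard, M. Toma\v sevi\'c, Uniform-in-time propagation of chaos for singular $L^k$ interaction kernels with rates, arXiv:2610.15852.
\bibitem{Ch} S. Chatterjee, A simple invariance theorem, arXiv:math/0508213.
\bibitem{CRS} A. Chodron de Courcel, M. Rosenzweig, S. Serfaty, The attractive log gas: stability, uniqueness, and propagation of chaos, Comm. Amer. Math. Soc. 5 (2025).
\bibitem{FJ} N. Fournier, B. Jourdain, Stochastic particle approximation of the Keller--Segel equation and two-dimensional generalization of Bessel processes, Ann. Appl. Probab. 27 (2017); arXiv:1507.01087.
\bibitem{GGN} S. Ganguly, V. Ginsburg, K. Nam, Last passage percolation in hierarchical environments, arXiv:2411.08018.
\bibitem{HRZ} Z. Hao, M. R\"ockner, X. Zhang, Strong convergence of propagation of chaos for McKean--Vlasov SDEs with singular interactions, arXiv:2204.07952.
\bibitem{HL} H. Huang, J.-G. Liu, Error estimate of a random particle blob method for the Keller--Segel equation, Math. Comp. 86 (2017).
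\bibitem{KS} E. F. Keller, L. A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. 26 (1970).
\bibitem{KR} T. Klein, E. Rio, Concentration around the mean for maxima of empirical processes, Ann. Probab. 33 (2005).
\bibitem{LP} D. Lazarovici, P. Pickl, A mean field limit for the Vlasov--Poisson system, Arch. Ration. Mech. Anal. 225 (2017).
\bibitem{LT} M. Ledoux, M. Talagrand, Probability in Banach Spaces, Springer, 1991.
\bibitem{LL} L. Li, J.-G. Liu, On the propagation of chaos for three-dimensional Coulomb Brownian particles, arXiv:2611.04495.
\bibitem{NS} Q.-H. Nguyen, S. Serfaty, Singular mean-field limits via a multiscale mollification metric, arXiv:2607.10686.
\bibitem{ORT} C. Olivera, A. Richard, M. Toma\v sevi\'c, Quantitative approximation of the Burgers and Keller--Segel equations by moderately interacting particles, arXiv:2004.03177.
\bibitem{Pi} I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, Ann. Probab. 22 (1994).
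\bibitem{T1} Y. Tardy, Weak convergence of the empirical measure for the Keller--Segel model in both subcritical and critical cases, Electron. J. Probab. 29 (2024).
\bibitem{T2} Y. Tardy, Existence, uniqueness, Feller property and Dirichlet form of the Keller--Segel particle system up to blow up, arXiv:2611.08207.
\bibitem{Wei} D. Wei, Global well-posedness and blow-up for the 2-D Patlak--Keller--Segel equation, J. Funct. Anal. 274 (2018).
\end{thebibliography}

\end{document}
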